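\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\halmos}{\hfill $\Box$ \par\medskip}

\begin{document}
\title{Paracompactness of Metric Spaces Does Not Imply the Axiom of Choice}
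\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a countable transitive model of $ZFC+V=L$ and let $\kappa$ be an
uncountable regular cardinal of $M$. We add $\kappa$ generic subsets of
$\kappa$, together with a well-founded partial ordering of them, and pass to
an inner model of $ZF+DC_{<\kappa}$ in which some family of pairs has no
choice function. By assigning approximate levels to points, we show that
every metric space of this model has a $\sigma$-discrete base and is
paracompact. The same conclusion holds in the basic Cohen model. Hence
Stone's theorem does not imply the axiom of choice over $ZF$, even when it is
supplemented by dependent choice or by the Boolean prime ideal theorem.
\end{abstract}

\section{Introduction}
Our subject is the set-theoretic strength of a basic theorem of general
topology. In \cite{Stone}, A.~H.~Stone proved that every metric space is
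paracompact. R.~H.~Bing \cite{Bing} characterized the metrizable spaces as
the regular spaces with a $\sigma$-discrete base, and M.~E.~Rudin
\cite{Rudin} later gave a short proof of Stone's theorem. These arguments
begin by well-ordering an open cover, and so they use the axiom of choice
(AC).

In \cite{GTW}, C.~Good, I.~Tree and W.~S.~Watson showed that Stone's theorem
cannot be proved in ZF, or in ZF with the principle of dependent choice (DC).
They also showed that a stronger statement given by the usual proofs, in
which each member of the refinement is assigned a member of the cover
containing it, implies AC. Their work left open whether Stone's theorem itself
implies AC. P.~Howard, K.~Keremedis, J.~Rubin and A.~Stanley \cite{HKRS}
proved that the axiom of multiple choice implies Stone's theorem, and that in
set theory with atoms the implication cannot be reversed. This settles the
question when atoms are allowed, but not for ZF. In ZF multiple choice is
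equivalent to AC \cite{JechAC}, and the standard transfer theorems, which
carry over a single counterexample to Stone's theorem, do not carry over an
assertion about all metric spaces. More recently S.~Corson \cite{Corson}
showed that the Boolean prime ideal theorem (BPI) does not imply Stone's
theorem. To our knowledge, no model of ZF$+\neg$AC has been shown to satisfy
Stone's theorem.

We prove that Stone's theorem does not imply AC over ZF. We show first that
every metric space in the basic Cohen model has a $\sigma$-discrete base and
is paracompact (Theorem \ref{cohen}). In that model BPI holds and countable
choice fails. We then construct, for any uncountable regular $\kappa$, a model
of ZF$+DC_{<\kappa}$ in which the same conclusion holds and there is a family
of pairs without a choice function (Theorem \ref{main}). In particular Stone's
theorem does not imply BPI, so by Corson's result neither statement implies
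the other.

The method is suggested by B.~Dumas's work on discontinuous homomorphisms of
$C(X)$ \cite{Dumas}. There the objects of a Cohen extension are sorted by
their strict level, the set of generic reals on which they depend. Splitting
maps copy an object onto fresh generic reals, and a relation between objects
of independent levels, such as an inequality or a linear dependence, is traced
to objects of their common level. We apply this idea to the relation of being
close in a metric space. The strict level of a point is not stable under small
perturbations, so we replace it by an approximate level that is. This requires
the levels to be well-founded under inclusion. The requirement is automatic
for finite levels. It fails for the countable levels ordinarily used to obtain
DC, and there Stone's theorem fails too (Theorem \ref{fails}). For Theorem
\ref{main} we therefore add a well-founded family of levels by forcing.

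No morass is needed, and no theorem of \cite{Dumas} is assumed. Least supports
and the continuity lemma for the basic Cohen model go back to J.~Halpern and
A.~L\'evy \cite{HL}. The idea of securing DC while keeping minimal supports is
due to D.~Pincus \cite{Pincus}. It was recast by P.~Holy and J.~Schilhan
\cite{HS1,HS2} in their work on the ordering principle.

\section{Preliminaries}
Let $(X,d)$ be a metric space. We write $B(x,r)$ for the open ball of radius
$r$ about $x$, and $B(F,r)=\bigcup_{x\in F}B(x,r)$ for $F\subseteq X$. A
family of subsets of $X$ is discrete if every point has a neighborhood meeting
at most one of its members. It is $\sigma$-discrete if it is the union of an
$\omega$-sequence of discrete families. The space is paracompact if for every
open cover $\cU$ there is a locally finite open cover each of whose members is
contained in a member of $\cU$.

\begin{definition}[Separated family]
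Let $\delta>0$. A family of subsets of $X$ is $\delta$-separated if
$d(x,x')\geq\delta$ whenever $x$ and $x'$ belong to distinct members of the
family.
\end{definition}
A $\delta$-separated family is discrete.

For an infinite cardinal $\lambda$, $DC_\lambda$ is the following statement.
If $Y$ is a set and $R$ is a relation such that for every $s\in Y^{<\lambda}$
there is $y\in Y$ with $sRy$, then there is $f:\lambda\to Y$ with
$(f\res\alpha)Rf(\alpha)$ for all $\alpha<\lambda$. Thus DC is $DC_\omega$. We
write $DC_{<\kappa}$ for the statement that $DC_\lambda$ holds for all
$\lambda<\kappa$.

\begin{notation}[$\OD$, $\Phi_\xi$]
$\OD(u_1,\ldots,u_n)$ is the class of sets definable from the parameters
$u_1,\ldots,u_n$ and ordinals. Members of the $u_i$ are not automatically
allowed as parameters. We fix a class function $\Phi$, definable without
parameters, such that
\[ \OD(u_1,\ldots,u_n)=\{\Phi_\xi(u_1,\ldots,u_n)\mid \xi\text{ an ordinal}\}. \]
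\end{notation}
For the existence of $\Phi$ see \cite[Chapter 13]{Jech}. Our ground model $M$
is always a countable transitive model (c.t.m.) of $ZFC+V=L$. Consequently
every member of $M$ is ordinal definable in every generic extension of $M$.
Relative consistency statements follow from our theorems in the usual way.

\section{Constructing a $\sigma$-discrete base}
This section is carried out in ZF. The classical arguments of Stone and Rudin
treat the members of a cover one at a time, along a well-ordering. We check
that they can treat an entire separated family at each step.

\begin{definition}[Separated network]\label{network}
A separated network for $(X,d)$ is a sequence
$\la(\cF_\alpha,\delta_\alpha)\mid\alpha<\lambda\ra$, indexed by an ordinal,
such that:
\begin{enumerate}
\item $\cF_\alpha$ is a $\delta_\alpha$-separated family of subsets of $X$.
\item For every $x\in X$ and $\varepsilon>0$ there are $\alpha<\lambda$ and
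$F\in\cF_\alpha$ with $x\in F$ and $\diam F<\varepsilon$.
\end{enumerate}
\end{definition}
The families $\cF_\alpha$ need not be well-orderable.

\begin{lemma}\label{stone}
A metric space with a separated network has a $\sigma$-discrete base and is
paracompact.
\end{lemma}
Proof: Fix an integer $k\geq1$. Put $\eta_\alpha=\min(\delta_\alpha,1/k)/3$
and
\[ \cG_\alpha=\{B(F,\eta_\alpha)\mid F\in\cF_\alpha,\ \diam F<1/k\}. \]
Then $\cG_\alpha$ is an $\eta_\alpha$-separated family of open sets of
diameter less than $2/k$, and the sets $W_\alpha=\bigcup\cG_\alpha$ cover $X$.
For an integer $n\geq1/\eta_\alpha$ and $U\in\cG_\alpha$, let
\[ K(n,\alpha,U)=\{x\mid B(x,1/n)\subseteq U\}\setminus
\bigcup_{\beta<\alpha}W_\beta. \]
These sets cover $X$: given $x$, take the least $\alpha$ with $x\in W_\alpha$,
the member $U$ of $\cG_\alpha$ containing $x$, and a large $n$.

Suppose that $x\in K(n,\alpha,U)$ and $x'\in K(n,\beta,U')$, where
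$\beta\leq\alpha$ and $(\alpha,U)\neq(\beta,U')$. If $\beta=\alpha$ then
$d(x,x')\geq\eta_\alpha\geq1/n$. If $\beta<\alpha$ then
$B(x',1/n)\subseteq W_\beta$ and $x\notin W_\beta$, so again $d(x,x')\geq1/n$.
Hence, for fixed $n$, the open sets $B(K(n,\alpha,U),1/(3n))\subseteq U$ form
a $1/(3n)$-separated family $\cB_{k,n}$. For each $k$, the family
$\bigcup_n\cB_{k,n}$ covers $X$ by sets of diameter less than $2/k$. The
definition is uniform in $k$, so $\bigcup_{k,n}\cB_{k,n}$ is a
$\sigma$-discrete base.

List the families $\cB_{k,n}$ as $\la\cB_n\mid n\in\omega\ra$, and let $\cU$
be an open cover. Let $\cB'_n$ consist of the members of $\cB_n$ contained in
some member of $\cU$. The open sets $V_n=\bigcup\cB_n'$ cover $X$, and the
sets
\[ C_n=\bigcup_{m<n}\{x\mid B(x,2^{-n})\subseteq V_m\} \]
are closed. Put $\cV=\{U\setminus C_n\mid n\in\omega,\ U\in\cB_n'\}$. Each
member of $\cV$ is open and is contained in a member of $\cU$.

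Let $x\in X$ and let $m$ be least with $x\in V_m$. Then $x\notin C_m$, so
$x\in\bigcup\cV$. Choose $l>m$ with $B(x,2^{1-l})\subseteq V_m$. Then
$B(x,2^{-l})\subseteq C_n$ for every $n\geq l$. A smaller ball about $x$ meets
at most one member of $\cB_n$ for each $n<l$, and therefore meets at most $l$
members of $\cV$. Thus $\cV$ is a locally finite cover. \halmos

\section{Level systems}
We now isolate the conditions on an inner model that will produce separated
networks. In this section and the next we work in a model $W$ of ZFC, and
definability refers to $W$.

\begin{definition}[Level system]
A level system is a triple $\cL=(\cA,\cS,\la O_S\mid S\in\cS\ra)$, where $\cA$
is any set, satisfying the following conditions.
\begin{enumerate}
\item[(L1)] $\cS$ is a nonempty family of sets, called levels, that is closed
under binary unions and intersections.
\item[(L2)] Each $O_S$ is finite and nonempty, and the class
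$D_S=\OD(\cL,S,o)$ is the same for all $o\in O_S$.
\item[(L3)] If $R\subseteq S$ are levels, then $D_R\subseteq D_S$.
\item[(L4)] If $x\in D_S$, $y\in D_T$, $Z\in D_{S\cap T}$ and $(x,y)\in Z$,
then there is $H\in D_{S\cap T}$ such that $x\in H$ and
$H\times\{y\}\subseteq Z$.
\end{enumerate}
The system is well-founded if there is no infinite strictly decreasing
sequence of levels.
\end{definition}
We call (L4) the splitting property. In our applications $H$ consists of
copies of $x$ under maps that fix $S\cap T$ and may move the rest of $S$.
These maps take the place of the splitting maps of \cite{Dumas}. The sets
$O_S$ allow for the finitely many ways of choosing from finitely many pairs.

Let $D=\bigcup_{S\in\cS}D_S$, and let $N(\cL)$ be the class of sets $x$ such
that the transitive closure of $\{x\}$ is contained in $D$. The class $D$ is
definable from $\cL$, and $\cL\in D$. By (L1) and (L3), any set definable from
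ordinals and finitely many members of $D$ belongs to $D$. Hence $N(\cL)$ is
transitive, is closed under the G\"odel operations, and has each of its rank
initial segments as an element. As in the case of HOD
\cite[Chapter 13]{Jech}, it is an inner model of ZF.

Applying (L4) to the identity relation on a large rank initial segment of $W$
gives $D_S\cap D_T=D_{S\cap T}$. So in a well-founded system every member of
$D$ has a least level, which corresponds to the strict level of \cite{Dumas}.

\section{Approximate levels in a metric space}
Points of different strict levels can be arbitrarily close, as the Cohen reals
are in $2^\omega$. Sorting points by strict level therefore does not give
separated families. We shall instead sort them by the levels from which they
can be approximated. The standing assumptions for Lemmas
\ref{meet}--\ref{exists} are:
\begin{enumerate}
\item $\cL$ is a well-founded level system and $N=N(\cL)$.
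\item $(X,d)$ is a nonempty metric space of $N$, and hence of $W$, with
$d\leq1$.
\item $Q$ is a level with $(X,d)\in D_Q$, and
$\cS_Q=\{S\in\cS\mid Q\subseteq S\}$.
\end{enumerate}

\subsection{Splitting and distance}
For $x\in X$, nonempty $Y\subseteq X$ and $S\in\cS_Q$, define
\[ \rho(x,Y)=\sup_{y\in Y}d(x,y),\qquad
r_S(x)=\inf\{\rho(x,Y)\mid\emptyset\neq Y\subseteq X,\ Y\in D_S\}. \]
The infimum is over a nonempty set, since $X\in D_S$. Both $\rho(x,Y)$ and
$r_S(x)$ are $1$-Lipschitz functions of $x$. If $R\subseteq S$ then
$r_S(x)\leq r_R(x)$. Every $x\in X$ belongs to $D_S$ for some $S\in\cS_Q$, and
for such $S$ we have $r_S(x)=0$.

\begin{lemma}\label{meet}
For $x\in X$ and $S,T\in\cS_Q$,
\[ r_{S\cap T}(x)\leq r_S(x)+2r_T(x). \]
\end{lemma}
Proof: Let $u>r_S(x)$ and $v>r_T(x)$ be rational. Choose nonempty subsets
$Y\in D_S$ and $Y'\in D_T$ of $X$ with $\rho(x,Y)<u$ and $\rho(x,Y')<v$. Let
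$Z$ be the set of pairs $(U,U')$ of subsets of $X$ such that
\[ d(y,y')\leq u+v\quad\text{for all }y\in U\text{ and }y'\in U'. \]
Then $Z\in D_Q\subseteq D_{S\cap T}$ and $(Y,Y')\in Z$. By (L4) there is
$H\in D_{S\cap T}$ with $Y\in H$ and $H\times\{Y'\}\subseteq Z$. The set
$Y^*=\bigcup H$ is a nonempty subset of $X$ and belongs to $D_{S\cap T}$. Fix
$y'\in Y'$. For every $y\in Y^*$,
\[ d(x,y)\leq d(x,y')+d(y',y)\leq u+2v. \]
Therefore $r_{S\cap T}(x)\leq u+2v$. \halmos

It is essential for Lemma \ref{stable} that the coefficient of $r_S(x)$ in
this inequality is $1$.

\begin{definition}[Approximate level]
For $x\in X$ and $s>0$, the $s$-level of $x$ is
\[ \Lambda_s(x)=\bigcap\{T\in\cS_Q\mid r_T(x)<s\}. \]
\end{definition}
The family being intersected is nonempty. By well-foundedness one of its
finite subintersections is minimal, and this one equals $\Lambda_s(x)$. Thus
$\Lambda_s(x)\in\cS_Q$. Since each $r_T$ is $1$-Lipschitz,
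\begin{equation}\label{shift}
s+d(x,x')\leq t\quad\Longrightarrow\quad\Lambda_t(x')\subseteq\Lambda_s(x).
\end{equation}
The number of levels in the finite subintersection is not bounded in advance,
so repeated use of Lemma \ref{meet} does not show that $x$ is well
approximated from $\Lambda_s(x)$. We use well-foundedness again.

\begin{lemma}\label{stable}
For every $x\in X$ and $\varepsilon>0$ there are rationals $0<s<t$ and
$S\in\cS_Q$ such that $\Lambda_s(x)=\Lambda_t(x)=S$ and $r_S(x)<\varepsilon$.
\end{lemma}
Proof: Let $R$ be minimal under inclusion among the members of $\cS_Q$ with
$r_R(x)<\varepsilon$. Choose $\delta>0$ with $r_R(x)+2\delta<\varepsilon$. If
$T\in\cS_Q$ and $r_T(x)<\delta$, then $r_{R\cap T}(x)<\varepsilon$ by Lemma
\ref{meet}, and so $R\subseteq T$ by minimality. Hence
\[ R\subseteq\Lambda_s(x)\quad\text{whenever }0<s<\delta. \]
Among the rationals in $(0,\delta)$ choose $s$ for which $S=\Lambda_s(x)$ is
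minimal, and let $t\in(s,\delta)$ be rational. By (\ref{shift}),
$\Lambda_t(x)\subseteq S$, and so $\Lambda_t(x)=S$. Finally
$r_S(x)\leq r_R(x)<\varepsilon$. \halmos

\subsection{Separated networks in the inner model}
\begin{lemma}\label{exists}
In $N$, the space $(X,d)$ has a separated network.
\end{lemma}
Proof: For $S\in\cS_Q$ and an ordinal $\xi$, let $\cY(S,\xi)$ be the family of
nonempty subsets of $X$ of the form $\Phi_\xi(\cL,S,o)$ with $o\in O_S$. By
(L2) this family is finite, and every nonempty subset of $X$ in $D_S$ belongs
to $\cY(S,\xi)$ for some $\xi$. For $x\in X$ and $u>0$ put
\[ \cY_u(x,S,\xi)=\{Y\in\cY(S,\xi)\mid\rho(x,Y)<u\}. \]

An index is a tuple $k=(s,t,u,v,\xi)$, where $0<s<t$ and $0<u<v$ are rationals
and $\xi$ is an ordinal. Let $X_k$ be the set of $x\in X$ such that
\[ \Lambda_s(x)=\Lambda_t(x)\quad\text{and}\quad
\cY_u(x,\Lambda_s(x),\xi)=\cY_v(x,\Lambda_s(x),\xi)\neq\emptyset. \]
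For $x\in X_k$ let $\psi_k(x)=\cY_u(x,\Lambda_s(x),\xi)$. Let $\cF_k$ be the
partition of $X_k$ into the nonempty fibers of $\psi_k$, and let
$\delta_k=\min(t-s,v-u)$.

We show that $\cF_k$ is $\delta_k$-separated. Suppose that $x,x'\in X_k$ and
$d(x,x')<\delta_k$. By (\ref{shift}),
\[ \Lambda_s(x')=\Lambda_t(x')\subseteq\Lambda_s(x). \]
By symmetry $x$ and $x'$ have the same $s$-level, say $S$. Since $\rho$ is
$1$-Lipschitz in its first argument,
\[ \psi_k(x)=\cY_u(x,S,\xi)\subseteq\cY_v(x',S,\xi)=\psi_k(x'). \]
By symmetry again $\psi_k(x)=\psi_k(x')$, so $x$ and $x'$ lie in the same
member of $\cF_k$.

Each member of $\cF_k$ has diameter at most $2u$. Indeed, if
$Y\in\psi_k(x)=\psi_k(x')$ and $y\in Y$, then $d(x,y)<u$ and $d(x',y)<u$.

Now let $x\in X$ and $\varepsilon>0$, and take $s$, $t$ and $S$ from Lemma
\ref{stable}. There are $\xi$ and $Y\in\cY(S,\xi)$ with
$\rho(x,Y)<\varepsilon$. Choose rationals $u,v$ with
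$\rho(x,Y)<u<v<\varepsilon$ such that $[u,v]$ contains none of the finitely
many numbers $\rho(x,Y')$, $Y'\in\cY(S,\xi)$. Then $x\in X_k$ for
$k=(s,t,u,v,\xi)$, and the member of $\cF_k$ containing $x$ has diameter less
than $2\varepsilon$.

By Replacement there is an ordinal $\theta$ such that indices with
$\xi<\theta$ suffice for all $x$ and $\varepsilon$. List the corresponding
pairs $(\cF_k,\delta_k)$ according to a definable well-ordering of
$\Q^4\times\theta$. The result is a separated network in $W$.

It remains to see that this sequence belongs to $N$. The sequence, and each
$\cF_k$, is definable from $\cL$, $Q$, $X$, $d$ and ordinals, and so lies in
$D$. A member of $\cF_k$ is definable from the same parameters together with
any one of its points. Since $X\subseteq N$, it too lies in $D$, and its
elements lie in $N$. Hence the sequence is in $N$. The conditions of
Definition \ref{network} are absolute between $N$ and $W$, because it suffices
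to consider rational $\varepsilon$. \halmos

\begin{theorem}\label{criterion}
If $\cL$ is a well-founded level system, then in $N(\cL)$ every metric space
has a $\sigma$-discrete base and is paracompact.
\end{theorem}
Proof: We may assume that the space is nonempty. Replacing $d$ by $\min(d,1)$
does not change the topology. Apply Lemma \ref{exists}, and then apply Lemma
\ref{stone} inside $N(\cL)$. \halmos

\section{Stone's theorem in the basic Cohen model}\label{seccohen}
Let $\kappa$ be an infinite regular cardinal of $M$. The case of interest here
is $\kappa=\omega$, but we shall return to uncountable $\kappa$ in Section
\ref{seclimits}. Let $C_\kappa\in M$ be the poset of partial functions from
$\kappa\times\kappa$ to $2$ of size less than $\kappa$, and let $G$ be
$C_\kappa$-generic over $M$. Every sequence in $M[G]$ of fewer than $\kappa$
members of $M$ belongs to $M$. Let $a_i\in2^\kappa$ be the $i$th generic
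function and let $A=\{a_i\mid i<\kappa\}$. In $M[G]$ put
\[ \cS=[A]^{<\kappa},\qquad O_S=\{0\},\qquad
\cL_\kappa=(A,\cS,\la O_S\mid S\in\cS\ra). \]
Then $D_S=\OD(A,S)$. The model $N(\cL_\omega)$ consists of the sets
hereditarily definable from ordinals, $A$ and finitely many members of $A$.
This is the basic Cohen model.

The next lemma is standard, and for $\kappa=\omega$ it is the continuity lemma
of \cite{HL}.

\begin{lemma}\label{cont1}
Let $b=\la b_i\mid i<\lambda\ra\in M[G]$ be an injective sequence from $A$,
with $\lambda<\kappa$. Suppose that $M[G]\models\varphi(A,b)$, where $\varphi$
may have parameters from $M$. Then there is $\gamma<\kappa$ such that the
$b_i\res\gamma$ are distinct, and $M[G]\models\varphi(A,b')$ for every
$b'\in A^\lambda\cap M[G]$ with $b_i'\res\gamma=b_i\res\gamma$ for all $i$.
\end{lemma}
Proof: A permutation of the indices that belongs to $M$ changes neither $M[G]$
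nor $A$. So we may assume that $b_i=a_i$ for $i<\lambda$. Let $q\in G$ force
$\varphi(\dot A,\la\dot a_i\mid i<\lambda\ra)$, and let
$p=q\res(\lambda\times\kappa)$. Any extension of $p$ is compatible with the
image of $q$ under some permutation fixing $\lambda$ pointwise. Hence $p$
forces the same statement.

Choose $\gamma<\kappa$ so that $\operatorname{dom}p\subseteq\lambda\times\gamma$
and the $b_i\res\gamma$ are distinct. A sequence $b'$ as in the statement is
injective, so $b_i'=a_{\pi(i)}$ for some permutation $\pi\in M$ of $\kappa$.
The generic filter corresponding to $\la a_{\pi(i)}\mid i<\kappa\ra$ contains
$p$. Therefore $\varphi(A,b')$ holds. \halmos

\begin{lemma}\label{cohensystem}
$\cL_\kappa$ is a level system in $M[G]$.
\end{lemma}
Proof: Conditions (L1) and (L2) are clear. Let $R\subseteq S$ be levels, and
choose $\gamma<\kappa$ so that the members of $S$ have distinct restrictions
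to $\gamma$. Then $R$ is definable from $S$ and $\{a\res\gamma\mid a\in R\}$,
and the latter set belongs to $M$. This gives (L3).

For (L4), let $x=\Phi_\xi(A,S)$, $y=\Phi_\eta(A,T)$ and
$Z=\Phi_\zeta(A,S\cap T)$, with $(x,y)\in Z$. Enumerate $S\cup T$ injectively
as $b$. The sets $I=\{i\mid b_i\in S\}$ and $J=\{i\mid b_i\in T\}$ belong to
$M$, so ``$(x,y)\in Z$'' has the form $\varphi(A,b)$. Take $\gamma$ from Lemma
\ref{cont1}. Let $H$ be the set of all $\Phi_\xi(A,S')$, where
\[ S'=(S\cap T)\cup\{b'_i\mid i\in I\setminus J\},\qquad
b_i'\in A,\quad b_i'\res\gamma=b_i\res\gamma. \]
The sequence $\la b_i\res\gamma\mid i\in I\setminus J\ra$ belongs to $M$, so
$H\in D_{S\cap T}$. Clearly $x\in H$. Applying Lemma \ref{cont1} with
$b_i'=b_i$ for $i\in J$ gives $H\times\{y\}\subseteq Z$. \halmos

\begin{theorem}\label{cohen}
In the basic Cohen model every metric space has a $\sigma$-discrete base and
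is paracompact. Hence, if ZF is consistent, Stone's theorem together with BPI
does not imply countable choice over ZF.
\end{theorem}
Proof: The levels of $\cL_\omega$ are finite, so the system is well-founded
and Theorem \ref{criterion} applies. In this model BPI holds, and $A$ is an
infinite set with no countably infinite subset \cite{HL,JechAC}. \halmos

\section{Stone's theorem in a model of dependent choice}
Fix an uncountable regular cardinal $\kappa$ of $M$. To obtain $DC_{<\kappa}$
we want every set of fewer than $\kappa$ generic functions to be contained in
a level. We cannot declare all such sets to be levels without losing
well-foundedness. Our levels will be the finitely generated downward closed
sets of a generic partial ordering. Orderings with a similar intersection
property occur in the forcing of J.~Baumgartner and S.~Shelah for superatomic
Boolean algebras \cite{BS}.

\begin{definition}[Admissible ordering]
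In a partial ordering $\preceq$, let $i\dn=\{j\mid j\preceq i\}$. A level of
the ordering is a finite, possibly empty, union of sets $i\dn$. The ordering
is admissible if it is well-founded and $i\dn\cap j\dn$ is a level for all $i$
and $j$.
\end{definition}

\begin{lemma}\label{wf}
The levels of an admissible ordering are closed under binary unions and
intersections, and are well-founded under strict inclusion.
\end{lemma}
Proof: The closure properties are immediate. For well-foundedness we use the
usual ranking of finite multisets of ordinals. A level $S$ is generated by its
finite set $\max S$ of maximal elements. Let $\mu(S)$ be the natural
(commutative) sum of the ordinals $\omega^{\operatorname{rank}(i)}$ for
$i\in\max S$.

Suppose that $R\subsetneq S$ are levels. Then $(\max S)\setminus R$ is
nonempty. Let $\beta$ be the largest rank of a member of this set. The members
of $(\max S)\cap R$ belong to $\max R$, and every other member of $\max R$ lies
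strictly below a member of $(\max S)\setminus R$. So in passing from $\mu(S)$
to $\mu(R)$ we remove terms with sum at least $\omega^\beta$ and add terms
with sum less than $\omega^\beta$. Thus $\mu(R)<\mu(S)$. \halmos

\subsection{The forcing}
\begin{definition}[$P$]
In $M$, a condition of $P$ is a tuple $p=(I_p,\preceq_p,c_p,t_p)$ such that:
\begin{enumerate}
\item $I_p\subseteq\kappa$ and $|I_p|<\kappa$.
\item $\preceq_p$ is an admissible ordering of $I_p$, and $I_p$ is itself a
level of it.
\item $c_p$ assigns a value $c_p(i,j)\in2$ to each pair with $i\prec_pj$.
\item $t_p:I_p\to2^{<\kappa}$.
\end{enumerate}
We let $q\leq p$ if $I_p$ is a downward closed subset of $(I_q,\preceq_q)$,
the restrictions of $\preceq_q$ and $c_q$ to $I_p$ are $\preceq_p$ and $c_p$,
and $t_p(i)\subseteq t_q(i)$ for all $i\in I_p$.
\end{definition}
The ordering $\preceq_p$ need not be related to the ordering of the ordinals.
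The coloring $c_p$ will produce the family of pairs. If $I$ is a level of
$\preceq_p$, then the restriction $p\res I$ is a condition and
$p\leq p\res I$.

\begin{lemma}\label{amalgam}
The following hold in $M$.
\begin{enumerate}
\item Every decreasing sequence in $P$ of length less than $\kappa$ has a
lower bound.
\item Suppose that $K=I_p\cap I_q$ is a level of both $\preceq_p$ and
$\preceq_q$, and that $q\res K\leq p\res K$. Then $p$ and $q$ are compatible.
\end{enumerate}
\end{lemma}
Proof: (1) Take the unions of the domains, the orderings and the colorings,
and for each $i$ the union of the sequences $t(i)$. Each set $i\dn$ is already
determined by any term of the sequence containing $i$, and any two points
occur in a common term. So the resulting ordering is admissible. Add a new
point $j\in\kappa$ above all the others, with $t(j)=\emptyset$ and
$c(i,j)=0$ for all $i\prec j$. The ordering remains admissible, and its domain
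is now the level $j\dn$. Since $\kappa$ is regular we obtain a condition, and
it is a lower bound.

(2) Let $\preceq$ be the union of $\preceq_p$ and $\preceq_q$. If $j\in I_p$
and $i\preceq_qj$, then $j\in K$, so $i\in K$ and $i\preceq_pj$. The same
holds with $p$ and $q$ interchanged. It follows that $\preceq$ is a
well-founded partial ordering in which $I_p$ and $I_q$ are downward closed and
keep their orderings. For $i\in I_p$ and $j\in I_q$,
\[ i\dn\cap j\dn=(i\dn\cap K)\cap(j\dn\cap K) \]
is an intersection of two levels of $K$, and hence a level. So $\preceq$ is
admissible, and $I_p\cup I_q$ is a level of it. Use the coloring
$c_p\cup c_q$, the sequences $t_q(i)$ for $i\in I_q$, and the sequences
$t_p(i)$ for the remaining $i$. This gives a common extension. \halmos

Let $G$ be $P$-generic over $M$. By Lemma \ref{amalgam}(1), every sequence in
$M[G]$ of fewer than $\kappa$ members of $M$ belongs to $M$, and $\kappa$
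remains regular. We can extend any condition by adding fewer than $\kappa$ new
minimal points and then a new greatest point, with arbitrary colors on the new
pairs. We can also lengthen the sequences $t(i)$ at will. Density arguments
therefore give the following.
\begin{enumerate}
\item $G$ determines an admissible ordering $\preceq$ of $\kappa$ with
$\kappa$ minimal points, a coloring $c$, and distinct functions
$a_i\in2^\kappa$ for $i<\kappa$.
\item If $I\subseteq\kappa$, $|I|<\kappa$ and $\gamma<\kappa$, then there is
$p\in G$ such that $I\subseteq I_p$ and $a_i\res\gamma\subseteq t_p(i)$ for
all $i\in I$. In particular $I$ is contained in a level of $\preceq$.
\item For each $i<\kappa$ the disjoint sets
\[ E_i^m=\{a_j\mid i\prec j,\ c(i,j)=m\}\qquad(m=0,1) \]
are nonempty.
\end{enumerate}
Every level of $(\kappa,\preceq)$ has size less than $\kappa$ and belongs to
$M$. Let $A=\{a_i\mid i<\kappa\}$, ordered by $a_i\preceq a_j$ if and only if
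$i\preceq j$. Define
\[ \Pi(a_i)=\{E_i^0,E_i^1\},\qquad\cA=(A,\preceq,\Pi). \]
The structure $\cA$ records neither the enumeration of $A$ nor the order of
the two members of $\Pi(a_i)$. For $I\subseteq\kappa$, let $g_I$ be the
function on $I$ given by $g_I(i)=(a_i,E_i^0)$.

Let $\pi\in M$ be a permutation of $\kappa$ and let $h\in2^\kappa\cap M$. They
determine an automorphism $\sigma=\sigma_{\pi,h}$ of $P$. The condition
$\sigma p$ has domain $\pi[I_p]$ and the ordering transported by $\pi$, and
\[ t_{\sigma p}(\pi i)=t_p(i),\qquad
c_{\sigma p}(\pi i,\pi j)=c_p(i,j)+h(i)\pmod2. \]
The filter $G'=\sigma^{-1}[G]$ is generic and $M[G']=M[G]$. The objects
computed from $G'$ are
\begin{equation}\label{auto}
\cA'=\cA,\qquad g_I'(i)=\bigl(a_{\pi i},E_{\pi i}^{h(i)}\bigr).
\end{equation}
The same formulas hold with any other generic filter in place of $G$.

\begin{definition}[Realization]\label{real}
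A realization of $p\in P$ is a function $e\in M[G]$ on $I_p$, with values
$e(i)=(e_0(i),e_1(i))$, such that:
\begin{enumerate}
\item $e_0$ is an order-isomorphism of $(I_p,\preceq_p)$ onto a level of
$(A,\preceq)$.
\item $t_p(i)\subseteq e_0(i)$ and $e_1(i)\in\Pi(e_0(i))$ for all $i\in I_p$.
\item If $i\prec_pj$, then $e_0(j)\in e_1(i)$ if and only if $c_p(i,j)=0$.
\end{enumerate}
\end{definition}
The set of realizations of $p$ is definable from $\cA$ and $p$. If $p\in G$,
then $g_{I_p}$ is a realization of $p$.

\begin{lemma}\label{cont2}
Let $I$ be a level of $(\kappa,\preceq)$. Suppose that
$M[G]\models\varphi(\cA,g_I)$, where $\varphi$ may have parameters from $M$.
Then there is $p\in G$ such that $I_p=I$, the sequences $t_p(i)$ are pairwise
incomparable, and $M[G]\models\varphi(\cA,e)$ for every realization $e$ of
$p$.
\end{lemma}
Proof: Choose $q\in G$ forcing $\varphi(\dot\cA,\dot g_I)$, such that
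$I\subseteq I_q$ and the $t_q(i)$, $i\in I$, are pairwise incomparable. Let
$p=q\res I$.

We claim that $p$ forces $\varphi(\dot\cA,\dot g_I)$. Let $r\leq p$. Choose a
permutation $\pi\in M$ fixing $I$ pointwise with $\pi[I_q]\cap I_r=I$, and let
$\sigma=\sigma_{\pi,0}$. By (\ref{auto}), $\sigma q$ also forces
$\varphi(\dot\cA,\dot g_I)$. Since $r\res I\leq p=(\sigma q)\res I$, Lemma
\ref{amalgam}(2) shows that $r$ is compatible with $\sigma q$. So no extension
of $p$ forces the negation, which proves the claim.

Let $e$ be a realization of $p$, and write
$e(i)=(a_{\pi i},E_{\pi i}^{h(i)})$ for $i\in I$. The injection $\pi$ and the
function $h$ belong to $M$, since $|I|<\kappa$. Extend them in $M$ to a
permutation of $\kappa$ and a member of $2^\kappa$, and let
$\sigma=\sigma_{\pi,h}$. By Definition \ref{real}, $\pi$ maps
$(I,\preceq_p)$ isomorphically onto a downward closed subset of
$(\kappa,\preceq)$. Moreover $t_p(i)\subseteq a_{\pi i}$, and for
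$i\prec_pj$,
\[ c(\pi i,\pi j)=c_p(i,j)+h(i)\pmod2. \]
Hence every sufficiently strong member of $G$ extends $\sigma p$. Thus $p$
belongs to $G'=\sigma^{-1}[G]$. By (\ref{auto}) we have $\cA'=\cA$ and
$g_I'=e$, so $\varphi(\cA,e)$ holds in $M[G']=M[G]$. \halmos

\subsection{The inner model}
In $M[G]$ let $\cS$ be the set of levels of $(A,\preceq)$. For $S\in\cS$ let
\[ O_S=\prod_{a\in\max S}\Pi(a), \]
and put $\cL=(\cA,\cS,\la O_S\mid S\in\cS\ra)$. Each of $\cL$ and $\cA$ is
definable from the other.

\begin{lemma}\label{system}
$\cL$ is a well-founded level system in $M[G]$. If $S=\{a_i\mid i\in I\}$ is a
level, then $D_S=\OD(\cA,g_I)$.
\end{lemma}
Proof: Condition (L1) and well-foundedness follow from Lemma \ref{wf}. Each
$O_S$ is finite and nonempty.

Let $S=\{a_i\mid i\in I\}$ be a level and let $o\in O_S$. Both $S$ and the
finite function $o$ belong to $\OD(\cA,g_I)$. Conversely, choose $p\in G$ with
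$I_p=I$ and with the $t_p(i)$ pairwise incomparable. For $i\in I$, the
function $a_i$ is the unique member of $S$ extending $t_p(i)$. If $i$ is not
maximal in $I$, let $j$ be the least ordinal with $i\prec_pj$. Then $E_i^0$ is
the member of $\Pi(a_i)$ that contains $a_j$ if $c_p(i,j)=0$, and is the other
member if $c_p(i,j)=1$. For each of the finitely many maximal $i$, the set
$E_i^0$ is either $o(a_i)$ or the other member of $\Pi(a_i)$. So $g_I$ is
definable from $\cA$, $S$, $o$, $p$ and a finite set of ordinals. Since
$p\in M$,
\[ \OD(\cL,S,o)=\OD(\cA,g_I). \]
This proves (L2) and the second assertion. It also gives (L3), because a level
$J\subseteq I$ belongs to $M$ and $g_J=g_I\res J$.

For (L4), let $I$ and $J$ be the index sets of levels $S$ and $T$, and let
$K=I\cap J$. Suppose that
\[ x=\Phi_\xi(\cA,g_I),\qquad y=\Phi_\eta(\cA,g_J),\qquad
Z=\Phi_\zeta(\cA,g_K) \]
and $(x,y)\in Z$. Let $\varphi(\cA,f)$ be the statement
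\[ \bigl(\Phi_\xi(\cA,f\res I),\Phi_\eta(\cA,f\res J)\bigr)\in
\Phi_\zeta(\cA,f\res K). \]
It holds for $f=g_{I\cup J}$. Take $p$, with $I_p=I\cup J$, from Lemma
\ref{cont2}, and let
\[ H=\{\Phi_\xi(\cA,e)\mid e\text{ is a realization of }p\res I
\text{ and }e\res K=g_K\}. \]
Then $x\in H$ and $H\in\OD(\cA,g_K)=D_{S\cap T}$.

Let $e$ be as in the definition of $H$. We check that the function
$f=e\cup g_J$ realizes $p$. Clause 2 of Definition \ref{real} is clear. It
implies that $f_0$ is injective, because the $t_p(i)$ are pairwise
incomparable. For each $j\in I\cup J$ the set $j\dn$ is contained in $I$ or in
$J$. Hence clause 3 holds, and $f_0$ maps $j\dn$ onto $f_0(j)\dn$. An
injection with this last property is an order-isomorphism onto its range. The
range is a union of two levels, so clause 1 holds as well.

Therefore $\varphi(\cA,f)$ holds, that is, $(\Phi_\xi(\cA,e),y)\in Z$. Thus
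$H\times\{y\}\subseteq Z$. \halmos

\begin{theorem}\label{main}
Let $M$ be a c.t.m.\ of $ZFC+V=L$, let $\kappa$ be an uncountable regular
cardinal of $M$, and let $G$ be $P$-generic over $M$. Then $N=N(\cL)$ is a
model of ZF with the same cardinals as $M$ up to and including $\kappa$, and
in $N$:
\begin{enumerate}
\item Every metric space has a $\sigma$-discrete base and is paracompact.
\item $DC_{<\kappa}$ holds.
\item There is a family of two-element sets without a choice function.
\end{enumerate}
\end{theorem}
Proof: We have $M\subseteq N\subseteq M[G]$, so the assertion about cardinals
follows from Lemma \ref{amalgam}(1). Part (1) follows from Lemma \ref{system}
and Theorem \ref{criterion}.

(2) Let $\la x_\alpha\mid\alpha<\lambda\ra\in M[G]$ be a sequence of members
of $N$, with $\lambda<\kappa$. In $M[G]$ choose levels $S_\alpha$ with
$x_\alpha\in D_{S_\alpha}$. Their union has size less than $\kappa$, so it is
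contained in a level $S=\{a_i\mid i\in I\}$. Let $\xi_\alpha$ be least with
$x_\alpha=\Phi_{\xi_\alpha}(\cA,g_I)$. The sequence
$\la\xi_\alpha\mid\alpha<\lambda\ra$ belongs to $M$. Hence
$\la x_\alpha\mid\alpha<\lambda\ra$ belongs to $D_S$, and therefore to $N$.

Thus $N$ is closed in $M[G]$ under sequences of length less than $\kappa$. If
$\lambda<\kappa$ and $Y,R$ satisfy the hypothesis of $DC_\lambda$ in $N$, then
they satisfy it in $M[G]$, since the two models have the same set
$Y^{<\lambda}$. The required function exists in $M[G]$ by AC, and it belongs
to $N$.

(3) Each $a_i$ and each $E_i^m$ belongs to $D$, so $\Pi\in N$. Suppose that
$F\in N$ is a function on $A$ with $F(a)\in\Pi(a)$ for all $a$. Write
$F=\Phi_\xi(\cA,g_I)$, where $I$ is a level. Choose a $\preceq$-minimal point
$j\notin I$. Then $J=I\cup\{j\}$ is a level, and $j$ is incomparable with
every member of $I$.

Let $e$ agree with $g_J$ on $I$, and let $e(j)=(a_j,E_j^1)$. Clause 3 of
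Definition \ref{real} places no restriction on $e_1(j)$. So $e$ realizes every
$p\in G$ with $I_p=J$. Let $\varphi(\cA,f)$ be the statement that the function
$\Phi_\xi(\cA,f\res I)$ takes the value $f_1(j)$ at $f_0(j)$. By Lemma
\ref{cont2}, applied to $\varphi$ or to its negation, $\varphi(\cA,g_J)$ and
$\varphi(\cA,e)$ have the same truth value. That is,
\[ F(a_j)=E_j^0\iff F(a_j)=E_j^1. \]
This is impossible, since exactly one of the two equations holds. \halmos

\begin{corollary}
If ZF is consistent, then ZF together with DC and Stone's theorem does not
prove AC. It does not prove BPI, or that every set can be linearly ordered.
\end{corollary}
Proof: Apply Theorem \ref{main} with $\kappa=\omega_1^M$. Each of the three
principles implies that every family of pairs has a choice function
\cite{JechAC}. \halmos

\section{Limits of the method}\label{seclimits}
Well-foundedness cannot be omitted from Theorem \ref{criterion}. For
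uncountable $\kappa$, the level system $\cL_\kappa$ of Section \ref{seccohen}
gives a counterexample. As in \cite{Corson}, the obstruction is a long chain
of nearby points that a refinement cannot tell apart.

\begin{theorem}\label{fails}
Let $\kappa$ be an uncountable regular cardinal of $M$ and let $G$ be
$C_\kappa$-generic over $M$. Then Stone's theorem fails in $N(\cL_\kappa)$.
\end{theorem}
Proof: Let $X$ be the set of injective $\omega$-sequences from $A$ in $M[G]$,
with the metric
\[ d(x,x')=\min\Bigl(1,\sum_{x_n\neq x_n'}\frac1{n+1}\Bigr). \]
A member of $X$ is definable from its range and a sequence of initial segments
that belongs to $M$. So $(X,d)\in N(\cL_\kappa)$. Suppose that in this model
$\cV$ is a locally finite open cover refining the cover by balls of radius
$1/3$. Let $S$ be a level with $\cV\in D_S$, and choose $x\in X$ with range
disjoint from $S$. Only finitely many members of $\cV$ contain $x$, so for
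some rational $\delta>0$,
\begin{equation}\label{ball}
\text{every member of $\cV$ that contains $x$ contains $B(x,\delta)$.}
\end{equation}
Apply Lemma \ref{cont1} to an enumeration of $S$ followed by $x$. We obtain
$\gamma<\kappa$ such that every $x'\in A^\omega$ with
$x_n'\res\gamma=x_n\res\gamma$ for all $n$ belongs to $X$ and satisfies
(\ref{ball}) in place of $x$.

By genericity we may choose, in $M[G]$, functions $y_n\in A\setminus\{x_n\}$
with $y_n\res\gamma=x_n\res\gamma$. Fix an integer $m>1/\delta$. For
$k\geq m$, obtain $x^k$ from $x$ by replacing $x_n$ with $y_n$ for
$m\leq n<k$. Each $x^k$ satisfies (\ref{ball}), and
$d(x^k,x^{k+1})<\delta$. Hence a member of $\cV$ containing $x=x^m$ contains
every $x^k$. But $d(x,x^k)=1$ for large $k$, whereas the members of $\cV$ have
diameter at most $2/3$. \halmos

The assertion that $DC_\lambda$ holds for every $\lambda$ is equivalent to AC
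\cite{JechAC}. So the bound $\kappa$ in Theorem \ref{main}, although
arbitrary, cannot be removed. Choice for all well-ordered families is another
strengthening of DC that falls short of AC. We do not know whether it implies
AC when combined with Stone's theorem.

\end{document}
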